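\documentclass[aps,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Sharp limits on vacuum-field Rabi oscillations in atomically
doped carbon nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast an atom can exchange its excitation with a long
carbon nanotube of radius $R$ and arbitrary passive local
conductivity. The photonic density of states has a ceiling that no
reduction of losses can raise. As a result, the rate of exchange is at
most of order $d^{2}/\hbar R^{3}$, quadratic in the dipole moment $d$.
This holds at any coupling strength, without the Markovian or rotating
wave approximation. For undamped Rabi oscillations we find the optimal
relation between frequency and amplitude and show that a single
exciton line attains it. On the nanotube axis the fastest ones have
frequency $0.412\,d^{2}/\hbar R^{3}$ and amplitude $75\%$.
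\end{abstract}
\pacs{78.67.Ch, 42.50.Pq, 73.22.-f}

\maketitle

The surroundings of an excited atom decide both the rate of its
spontaneous emission~\cite{Purcell} and whether the emission can be
reversed. A cavity provides the familiar example. As its losses are
reduced, the peak of the photonic density of states (DOS) grows
without bound, and the decay turns into vacuum-field Rabi oscillations
whose frequency is proportional to the atomic dipole moment.

The extension of such effects to nanostructures has raised the
question of their ultimate limits~\cite{Tutorial}. Energy conservation
bounds the DOS near two-dimensional materials by a quantity
proportional to $|\sigma|^{2}/\mathrm{Re}\,\sigma$, where $\sigma$ is
the conductivity~\cite{Miller}. This bound diverges as the losses
vanish. Sum rules bound the frequency integral of the DOS by an
electrostatic constant~\cite{Sanders,Shim}, but leave the height of a
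resonance free. It is also known that atom--field bound states can
arrest the decay in photonic crystals~\cite{John}, and that two of
them produce undamped oscillations near metal
particles~\cite{Yang} and MoS$_{2}$ disks~\cite{Ji}.

For an atom near an infinite carbon nanotube (CN), Rabi oscillations
were predicted by Bondarev, Slepyan, Maksimenko, and
Lambin~\cite{Source}, who integrated the rotating-wave evolution
equation numerically for several CNs. Later work treated other dipole
orientations~\cite{BL}, finite CNs~\cite{Nemilentsau}, guided
plasmons~\cite{Moreno}, and CN films~\cite{Islam}. Each of these
studies adopts a particular conductivity, and the analytical
strong-coupling criteria rely on fitting a resonance to a DOS peak.
In this Letter, we treat \emph{all} passive local conductivities at
once. We obtain the exact maximum of the DOS and derive from it speed
limits on the decay that hold for the full Hamiltonian. We then find
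the largest frequency of undamped Rabi oscillations, their largest
amplitude at each frequency, and a conductivity that attains both.
These optima are exact to leading order in the ratio of the coupling
to the transition frequency, with the counter-rotating terms included.

We take a two-level atom with transition frequency $\omega_{A}$ and
axial dipole moment $d$, at a distance $r_{A}\ne R$ from the axis of
an infinite CN of radius $R$. As in Ref.~\cite{Source}, the CN has a
local axial surface conductivity $\sigma_{zz}$~\cite{Slepyan}. We
require of it only causality, passivity, and a finite total oscillator
strength. For the surface polarizability $\Pi=i\sigma_{zz}/z$ at
complex frequency $z$, this means
\begin{equation}
\Pi(z)=\Pi_{\infty}+\int_{0}^{\infty}\!
\frac{d\mu(\omega)}{\omega^{2}-z^{2}},
\label{Pi}
\end{equation}
with $\Pi_{\infty}\ge0$ and a finite nonzero measure $d\mu\ge0$.
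Since $kR=\omega R/c\lesssim10^{-2}$ at optical frequencies, we use
the nonretarded field. Gaussian units are employed.

Consider a harmonic $\phi$ of the surface potential with axial wave
number $q$ and azimuthal index $m$. It induces the charge density
$-q^{2}\Pi\phi$. This charge in turn produces the surface potential
$(\lambda_{m}/w)\phi$, where
\begin{equation}
\lambda_{m}(x)=x^{2}I_{m}(x)K_{m}(x),\qquad w=-\frac{R}{4\pi\Pi},
\end{equation}
$x=|q|R$, and $I_{m},K_{m}$ are modified Bessel functions. Hence the
fraction $\lambda_{m}/(\lambda_{m}-w)$ of an applied harmonic is
screened. Summing over the harmonics of the dipole potential gives the
known reaction field at the atom~\cite{Bondarev02,Moreno}. Multiplied
by $d/\hbar$, it reads
\begin{equation}
G(z)=\frac{2\nu}{\pi}\sum_{m=-\infty}^{\infty}\int_{0}^{\infty}\!\!dx\,
\frac{f_{m}^{2}\lambda_{m}^{2}}{\lambda_{m}-w(z)},
\quad \nu=\frac{d^{2}}{\hbar R^{3}}.
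\label{G}
\end{equation}
Here $f_{m}=I_{m}(xr_{A}/R)/I_{m}(x)$ for an atom inside the CN and
$f_{m}=K_{m}(xr_{A}/R)/K_{m}(x)$ outside. The Markovian decay rate is
$\Gamma(\omega)=2\,\mathrm{Im}\,G(\omega+i0)$. The relative DOS is
$\xi=\Gamma/\Gamma_{0}$, with $\Gamma_{0}=4d^{2}k^{3}/3\hbar$.

The material enters Eq.~(\ref{G}) only through $w$, as in Bergman's
spectral representation~\cite{Bergman}. What distinguishes an infinite
CN is that the geometric spectrum $\lambda$ is continuous. Indeed,
\begin{equation}
\lambda_{m}(x)=\int_{0}^{\infty}\!dy\,yJ_{m}^{2}(y)\,
\frac{x^{2}}{x^{2}+y^{2}}
\label{lam}
\end{equation}
increases strictly from $0$ to $\infty$. Taking it as the integration
variable, we obtain
\begin{equation}
G=\nu\!\int_{0}^{\infty}\!\frac{\varrho(\lambda)\,d\lambda}{\lambda-w},
\quad
\varrho(\lambda)=\frac{2}{\pi}\sum_{m}
\frac{f_{m}^{2}\lambda_{m}^{2}}{\lambda_{m}'}
\bigg|_{\lambda_{m}(x)=\lambda}.
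\label{rho}
\end{equation}

The density $\varrho$ depends only on $r_{A}/R$, and we shall need
its regularity. Let $\eta_{m}=x\lambda_{m}'/\lambda_{m}$.
Differentiating Eq.~(\ref{lam}) gives $0<\eta_{m}\le2$ and
$|x\eta_{m}'|\le8$. For $m\ne0$ the product $xI_{m}K_{m}$ is
increasing~\cite{Hartman}, so that $\eta_{m}\ge1$. The function
$\eta_{0}$ tends to $2$ and $1$ at the two ends of its range, and so
also has a positive lower bound. Finally, by the uniform asymptotics
of the Bessel functions, $f_{m}$ and $xf_{m}'$ decay exponentially in
$x+|m|$. Each term of $\varrho$ is proportional to
$xf_{m}^{2}\lambda_{m}/\eta_{m}$, and
$d/d\ln\lambda=\eta_{m}^{-1}x\,d/dx$. It follows that $\varrho$ is
positive, bounded, integrable, and Lipschitz as a function of
$\ln\lambda$. The Cauchy integral~(\ref{rho}) is then bounded for all
$w$ off the positive real axis, as one sees by subtracting
$\varrho(|w|)$ in the range $|\ln(\lambda/|w|)|<1$. Two geometric
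frequencies, both proportional to $\nu$, are therefore finite:
\begin{equation}
\Lambda=\nu\!\int_{0}^{\infty}\!\varrho\,\frac{d\lambda}{\lambda},
\qquad M=\Lambda+\sup_{w}|G|.
\label{LM}
\end{equation}
The first is the value of $G$ for a perfect conductor, $w=0$.

By Eq.~(\ref{Pi}), $\mathrm{Im}\,w>0$ whenever
$\mathrm{Im}\,z^{2}>0$. In this region
\begin{equation}
\mathrm{Im}\,G=\nu\int_{0}^{\infty}\!d\lambda\,\varrho(\lambda)\,
\frac{\mathrm{Im}\,w}{|\lambda-w|^{2}} .
\label{Poisson}
\end{equation}
The kernel has total weight at most $\pi$, an instance of spectral
averaging~\cite{SimonWolff}. Thus, \emph{for every passive
conductivity and at every frequency},
\begin{equation}
\Gamma(\omega)\le\Gamma_{\max}=2\pi\nu\max_{\lambda}\varrho(\lambda).
\label{ceiling}
\end{equation}
The bound is sharp. A Drude CN with vanishing losses has real $w>0$
and $\Gamma=2\pi\nu\varrho(w)$, and its carrier density can be chosen
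to put $w$ at the maximum. Losses only average $\varrho$. For an atom
on the axis only $m=0$ contributes, and
\[
\varrho=\frac{2}{\pi}\,
\frac{x^{2}K_{0}/I_{0}}{2/x+I_{1}/I_{0}-K_{1}/K_{0}} .
\]
Tabulated Bessel functions give the maximum $0.297$ near $x=1.6$.
Hence $\Gamma_{\max}\approx1.87\,\nu$, and the largest possible DOS is
$\xi\approx1.40/(kR)^{3}$.

We now turn to the dynamics. In the Green-function quantization
scheme~\cite{Dung}, the atom couples to one bosonic mode
$\hat a_{\omega}$ at each frequency, with strength
$g(\omega)=[\Gamma(\omega)/2\pi]^{1/2}$. In units of $\hbar$ the
Hamiltonian is
\begin{equation}
\hat H=\omega_{A}\hat\sigma^{\dag}\hat\sigma
+\int_{0}^{\infty}\!\!d\omega\,\omega\,
\hat a^{\dag}_{\omega}\hat a_{\omega}
+\hat X(\hat a+\hat a^{\dag}).
\label{H}
\end{equation}
Here $\hat\sigma=|l\rangle\langle u|$ takes the upper atomic state to
the lower one, $\hat X=\hat\sigma+\hat\sigma^{\dag}$, and
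$\hat a=\int d\omega\,g\,\hat a_{\omega}$. Unlike
Ref.~\cite{Source}, we keep the counter-rotating terms. Define
\[
\Sigma(z)=\!\int_{0}^{\infty}\!\frac{g^{2}d\omega}{z-\omega},\quad
S(z)=\!\int_{0}^{\infty}\!\frac{g^{2}d\omega}{z+\omega},\quad
\Delta=S(0).
\]
As a function of $z^{2}$, $G$ maps the upper half-plane into itself
and lies between $0$ and $\Lambda$ on the negative axis. Its
dispersion relation is therefore
\begin{equation}
G=G_{\infty}-\Sigma+S,\qquad G_{\infty}+2\Delta\le\Lambda,
\label{KK}
\end{equation}
with $G_{\infty}\ge0$. The inequality is the electrostatic sum
rule~\cite{Sanders,Shim}. Since $d\mu$ is finite,
$G(iy)-G_{\infty}=O(y^{-2})$, so $g$ is square integrable and
$\hat H$ is well defined. We have $|S|\le\Delta$ for
$\mathrm{Re}\,z\ge0$ and $|\Sigma|\le\Delta$ for $\mathrm{Re}\,z\le0$.
Equation~(\ref{KK}) then gives
\begin{equation}
|\Sigma(z)|\le M\qquad(\mathrm{Im}\,z>0).
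\label{SigM}
\end{equation}

Let the initial state be $\psi_{0}=|u\rangle|0\rangle$, and let $P(t)$
be the upper-state population. The Heisenberg field operators obey
\begin{equation}
\hat a_{\omega}(t)=e^{-i\omega t}\hat a_{\omega}
-ig(\omega)\!\int_{0}^{t}\!dt'\,e^{-i\omega(t-t')}\hat X(t').
\label{Heis}
\end{equation}
The first term annihilates $\psi_{0}$, and $\|\hat X(t')\psi_{0}\|=1$.
By Plancherel's theorem, the mean number of field quanta at time $t$
is at most $2\pi t\max g^{2}\le\Gamma_{\max}t$. The parity of the total
excitation number is conserved, so the atom can be in $|l\rangle$ only
if at least one quantum is present. Consequently,
\begin{equation}
P(t)\ge1-\Gamma_{\max}t .
\label{speed1}
\end{equation}
The coefficient cannot be lowered, since for $d\to0$ and then large
$t$ the golden rule gives $1-P\simeq\Gamma(\omega_{A})t$.

To control later times, we write $\dot P$ in normal
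order~\cite{Milonni}:
\[
\dot P=2\,\mathrm{Re}\,
\langle\hat Y(t)\psi_{0}|\hat a(t)\psi_{0}\rangle,\qquad
\hat Y=i(\hat\sigma-\hat\sigma^{\dag}).
\]
Thus $|\dot P|\le2\|\hat a(t)\psi_{0}\|$. By Eq.~(\ref{Heis}),
$\hat a(t)\psi_{0}$ is a causal convolution of $\hat X(t)\psi_{0}$
whose Fourier multiplier is $\Sigma(\omega+i0)$. We truncate
$\hat X(t)\psi_{0}$ to $0<t<T$ and use Plancherel's theorem with
Eq.~(\ref{SigM}). This gives
$\int_{0}^{T}\|\hat a(t)\psi_{0}\|^{2}dt\le M^{2}T$, and so
\begin{equation}
\frac{1}{T}\int_{0}^{T}\dot P^{2}\,dt\le4M^{2}
\qquad\mbox{for all }T>0 .
\label{speed2}
\end{equation}
Equations~(\ref{speed1}) and~(\ref{speed2}) hold \emph{for every
passive conductivity, transition frequency, and coupling strength}.
Complete emission takes at least the time $1/\Gamma_{\max}$. Up to
time $T$, the population can make at most $2MT/A$ swings of height
$A$. Rabi oscillations of a given height, damped or not, thus have a
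frequency at most of order $d^{2}/\hbar R^{3}$.

For undamped oscillations the optimal constants can be found. We first
work in the rotating wave approximation, with
$\epsilon=\Lambda/\omega_{A}<1$, and remove that approximation
afterwards. The upper-state amplitude $C_{u}(t)$ is then governed by
the resolvent $[z-\omega_{A}-\Sigma(z)]^{-1}$. It contains an undamped
term $Z_{j}e^{-i\omega_{j}t}$ exactly when~\cite{SimonWolff}
\begin{equation}
\omega_{j}=\omega_{A}+\Sigma(\omega_{j}),\qquad
D_{j}=\!\int_{0}^{\infty}\!
\frac{g^{2}d\omega}{(\omega-\omega_{j})^{2}}<\infty,
\label{dressed}
\end{equation}
and in that case $Z_{j}=1/(1+D_{j})$. Since $\Delta<\omega_{A}$, all
$\omega_{j}$ are positive. Two such dressed states produce an
oscillation of $P$ with frequency $\Omega=\omega_{2}-\omega_{1}>0$ and
peak-to-peak amplitude $A=4Z_{1}Z_{2}$.

It is convenient to replace $w$ by $s=1/(1-w)$, so that
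\begin{equation}
G=\nu\Phi(s),\qquad
\Phi(s)=\int_{0}^{\infty}\!
\frac{s\,\varrho(\lambda)\,d\lambda}{1-s+\lambda s}.
\label{Phi}
\end{equation}
On $0\le s\le1$ the function $\nu\Phi$ increases from $0$ to
$\Lambda$. Its derivative is continuous there, with
$\Phi'(s)=\int\varrho\,d\lambda/(1-s+\lambda s)^{2}$. For the same
reason as $G$, the function $s(z)$ has a representation of the
form~(\ref{Pi}), with some nonzero measure $dn\ge0$.

Suppose that $D_{j}<\infty$ at some $\omega_{j}>0$. For
$z^{2}=\omega_{j}^{2}+i\delta$, Eqs.~(\ref{KK}) and~(\ref{Phi}) give
\begin{equation}
\frac{\nu\,\mathrm{Im}\,s}{\delta}\!\int\!
\frac{\varrho\,d\lambda}{|1-s+\lambda s|^{2}}
=\!\int\!\frac{2\omega g^{2}d\omega}{|\omega^{2}-z^{2}|^{2}}
\le\frac{D_{j}}{2\omega_{j}},
\label{Julia}
\end{equation}
where both sides of the equality are $\mathrm{Im}\,G/\delta$. In
particular, $\mathrm{Im}\,G\to0$ as $\delta\to0$. Because $\varrho$ is
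continuous and positive, Eq.~(\ref{Poisson}) forces all limit points
of $w$ into $[-\infty,0]$, and those of $s$ into $[0,1]$. The
$\lambda$ integral in Eq.~(\ref{Julia}) is then bounded below, so
$\mathrm{Im}\,s/\delta$ is bounded. By monotone convergence it tends
to
\[
s_{j}'=\int\frac{dn(\omega)}{(\omega^{2}-\omega_{j}^{2})^{2}},
\qquad 0<s_{j}'<\infty,
\]
and hence $s$ has a limit $s_{j}\in[0,1]$. Now the $\lambda$ integral
is also bounded above, and the Cauchy--Schwarz inequality gives
$\Phi(s)-\Phi(s_{j})=O(|s-s_{j}|)$. Together with Fatou's lemma, this
yields
\begin{equation}
G(\omega_{j})=\nu\Phi(s_{j}),\qquad
D_{j}\ge2\omega_{j}\nu\,\Phi'(s_{j})\,s_{j}'.
\label{gap}
\end{equation}

Take two such frequencies, $\omega_{1}<\omega_{2}$. Since $S$ is
decreasing, Eqs.~(\ref{KK}) and~(\ref{gap}) give
\begin{equation}
\Sigma(\omega_{2})-\Sigma(\omega_{1})\le
\tilde\Omega\equiv\nu[\Phi(s_{1})-\Phi(s_{2})]\le\Lambda .
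\label{first}
\end{equation}
The Cauchy--Schwarz inequality for the measure $dn$ gives L\"owner's
two-point inequality~\cite{Loewner},
$|s_{1}-s_{2}|\le(\omega_{2}^{2}-\omega_{1}^{2})(s_{1}'s_{2}')^{1/2}$.
Inserting it into Eq.~(\ref{gap}), we find
\begin{equation}
\sqrt{D_{1}D_{2}}\ge\theta\,\kappa(s_{1},s_{2})\,
\frac{|\tilde\Omega|}{\Omega},
\label{second}
\end{equation}
where $\theta=2\sqrt{\omega_{1}\omega_{2}}/(\omega_{1}+\omega_{2})$ and
\begin{equation}
\kappa(a,b)=\frac{(a-b)\sqrt{\Phi'(a)\Phi'(b)}}{\Phi(a)-\Phi(b)} .
\end{equation}
The Cauchy--Schwarz inequality for $\varrho\,d\lambda$ shows that
$\kappa\ge1$. Moreover, integrating
$\partial_{a}\partial_{b}\ln\{[\Phi(a)-\Phi(b)]/(a-b)\}$ over a square
gives
\[
2\ln\kappa(s_{1},s_{2})=\int_{s_{2}}^{s_{1}}\!\!\int_{s_{2}}^{s_{1}}
\!da\,db\,\frac{\kappa^{2}(a,b)-1}{(a-b)^{2}} .
\]
Thus $\kappa$ grows when the interval $[s_{2},s_{1}]$ is enlarged.
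Define
\begin{equation}
\kappa_{*}(\Omega)=\min\{\kappa(a,b):
\nu\Phi(a)-\nu\Phi(b)=\Omega\},
\label{kstar}
\end{equation}
with $a,b\in[0,1]$. This purely geometric function is continuous and
nondecreasing. It runs from $1$ at $\Omega=0$ to $\kappa(1,0)$ at
$\Omega=\Lambda$.

For dressed states, the left side of Eq.~(\ref{first}) equals
$\Omega$. Hence $\Omega\le\tilde\Omega$, and Eq.~(\ref{second}) gives
$\sqrt{D_{1}D_{2}}\ge\theta\kappa_{*}(\Omega)$. Using
$(1+D_{1})(1+D_{2})\ge(1+\sqrt{D_{1}D_{2}})^{2}$, we arrive at our
main result: \emph{for every passive conductivity, undamped Rabi
oscillations obey}
\begin{equation}
\Omega\le\Lambda,\qquad
A\le\frac{4}{[1+\theta\kappa_{*}(\Omega)]^{2}},
\label{main}
\end{equation}
where $\theta=1-O(\epsilon^{2})$.

Both bounds are attained as $\epsilon\to0$. Take a minimizing pair
$s_{1}>s_{2}$ in Eq.~(\ref{kstar}), and define $s_{\infty}$ between
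them by
\begin{equation}
\sqrt{\Phi'(s_{1})}\,(s_{1}-s_{\infty})
=\sqrt{\Phi'(s_{2})}\,(s_{\infty}-s_{2}).
\label{sinf}
\end{equation}
Put $s(z)=s_{\infty}+B/(\omega_{p}^{2}-z^{2})$ and fix $B$ and
$\omega_{p}$ by $s(\omega_{j})=s_{j}$. This gives
\[
B=(\omega_{2}^{2}-\omega_{1}^{2})\,
\frac{(s_{1}-s_{\infty})(s_{\infty}-s_{2})}{s_{1}-s_{2}}>0 .
\]
The corresponding polarizability $\Pi=Rs/[4\pi(1-s)]$ is that of a
single lossless exciton line on a positive background,
\begin{equation}
\Pi(z)=\Pi_{\infty}\,
\frac{\omega_{L}^{2}-z^{2}}{\omega_{T}^{2}-z^{2}},\qquad
\Pi_{\infty}=\frac{Rs_{\infty}}{4\pi(1-s_{\infty})},
\label{line}
\end{equation}
with $\omega_{1}\le\omega_{T}<\omega_{L}\le\omega_{2}$. The coupling
$g^{2}=\nu\varrho(w)$ is confined to the band
$\omega_{T}<\omega<\omega_{L}$, so that
$\int g^{2}d\omega=O(\Lambda^{2})$ and $S'=O(\epsilon^{2})$. The
difference of the two equations~(\ref{dressed}) reads
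$\Omega[1+O(\epsilon^{2})]=\tilde\Omega$. By continuity it can be
solved for $\Omega$, and either equation then fixes $\omega_{A}$.
Since $s_{j}'=(s_{j}-s_{\infty})^{2}/B$, Eq.~(\ref{sinf}) yields
\[
D_{j}=2\omega_{j}\nu\Phi'(s_{j})s_{j}'-S'(\omega_{j})
=\kappa(s_{1},s_{2})+O(\epsilon)
\]
for both states, which is equality in Eq.~(\ref{main}).

There are no other dressed states, because
$\omega-\Sigma(\omega)$ is increasing on each side of the band. Inside
the band the spectrum is absolutely continuous, and its contribution
to $C_{u}$ decays. Therefore $P(t)$ approaches $A\cos^{2}(\Omega t/2)$
at long times, up to $O(\epsilon^{2})$. The same monotonicity gives a
criterion for any line of the form~(\ref{line}). Two dressed states
exist if and only if
$\omega_{L}-\Sigma(\omega_{L})\le\omega_{A}\le
\omega_{T}-\Sigma(\omega_{T})$. Now $G(\omega_{T})=\Lambda$ and
$G(\omega_{L})=0$. Up to relative corrections $O(\epsilon^{2})$,
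\emph{such a tuning exists if and only if the longitudinal--transverse
splitting $\omega_{L}-\omega_{T}$ does not exceed $\Lambda$}.

For an atom on the axis, the constants are
\begin{align*}
\Phi(1)&=\frac{2}{\pi}\int_{0}^{\infty}\!dx\,\frac{x^{2}K_{0}}{I_{0}}
\approx0.4118,\\
\Phi'(1)&=\frac{2}{\pi}\int_{0}^{\infty}\frac{dx}{I_{0}^{2}}
\approx0.8707,\\
\Phi'(0)&=\frac{2}{\pi}\int_{0}^{\infty}\!dx\,x^{4}K_{0}^{2}
=\frac{27\pi}{256}.
\end{align*}
The first two are electrostatic constants of a conducting
cylinder~\cite{Bouwkamp}. They give $\kappa(1,0)\approx1.304$, so the
fastest undamped oscillation is
\begin{equation}
P(t)\to0.753\cos^{2}\frac{\Omega t}{2},\qquad
\Omega=0.412\,\frac{d^{2}}{\hbar R^{3}} .
\label{axis}
\end{equation}
It is produced by $\omega_{L}-\omega_{T}=\Omega$ and
$\Pi_{\infty}\approx0.129R$. Every lower frequency can be realized
with at least this amplitude.

We next show that \emph{the optimum~(\ref{main}) remains valid for the
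full Hamiltonian as $\epsilon\to0$}. Error bounds for the
rotating-wave evolution are available~\cite{Balmaseda}, but we need a
statement about stationary states that is uniform in the conductivity.
We assume that $\hat H$ has a ground state $\Psi_{0}$, with energy
$E_{0}$. This is guaranteed, in particular, if the CN has an
absorption gap~\cite{Gerard}. Put $\hat L=\hat H-E_{0}$. A dressed
state is now a normalized eigenvector,
$\hat L\Psi_{j}=\omega_{j}\Psi_{j}$ with $\omega_{j}>0$. Its weight is
the absorption line strength $Z_{j}=|X_{j}|^{2}$, where
$X_{j}=\langle\Psi_{0}|\hat X|\Psi_{j}\rangle$. We consider states
with $Z_{j}\ge Z_{\min}>0$. The constants in the following estimates
depend only on $Z_{\min}$ and $r_{A}/R$.

Three preliminary facts are needed. First, completing the square in
Eq.~(\ref{H}) gives
$\hat H\ge\omega_{A}\hat\sigma^{\dag}\hat\sigma-\Delta$. Since
$E_{0}\le0$,
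\begin{equation}
\|\hat\sigma\Psi_{0}\|^{2}\le\Delta/\omega_{A}\le\epsilon/2 .
\label{small}
\end{equation}
Second, $\|\hat a\Psi_{j}\|\le M$. To see this, apply
Eq.~(\ref{Heis}) to $\Psi_{j}$ and sum over the modes. The free term
$\int d\omega\,g\,e^{-i\omega t}\hat a_{\omega}\Psi_{j}$ tends to zero
by the Riemann--Lebesgue lemma, since $\Delta$ and the field energy
are finite. The remaining term has mean square norm at most $M^{2}$,
as in Eq.~(\ref{speed2}), while $\|\hat a(t)\Psi_{j}\|$ is constant.
Third, commuting $\hat a_{\omega}$ with $\hat H$ gives the
pull-through formula~\cite{Gerard},
$(\hat L+\omega-\omega_{j})\hat a_{\omega}\Psi_{j}=-g\hat X\Psi_{j}$,
which also holds for $j=0$ with $\omega_{0}=0$. Hence
\begin{equation}
\langle\Psi_{0}|\hat a_{\omega}|\Psi_{j}\rangle
=\frac{gX_{j}}{\omega_{j}-\omega},\quad
\hat a_{\omega}\Psi_{0}=\frac{-g}{\hat L+\omega}\hat X\Psi_{0}.
\label{pull}
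\end{equation}
As $\Psi_{j}$ has finite field energy, the first relation implies
$D_{j}<\infty$. Equations~(\ref{first}) and~(\ref{second}) therefore
apply to the exact frequencies $\omega_{j}$.

Write $\langle\cdot\rangle_{0j}$ for the matrix element between
$\Psi_{0}$ and $\Psi_{j}$, and let
$\hat\sigma_{z}=2\hat\sigma^{\dag}\hat\sigma-1$. The commutator
$[\hat H,\hat X]=\omega_{A}(\hat\sigma^{\dag}-\hat\sigma)$ gives
$\langle\hat\sigma-\hat\sigma^{\dag}\rangle_{0j}
=X_{j}\omega_{j}/\omega_{A}$. With this, the matrix element of
$[\hat H,\hat\sigma]=-\omega_{A}\hat\sigma
+\hat\sigma_{z}(\hat a+\hat a^{\dag})$ becomes
\[
\frac{\omega_{j}^{2}-\omega_{A}^{2}}{2\omega_{A}}X_{j}
=-\langle\hat\sigma_{z}\Psi_{0}|\hat a\Psi_{j}\rangle
+\langle S(\hat L)\hat X\Psi_{0}|\hat\sigma_{z}\Psi_{j}\rangle .
\]
By the three facts above, the first term on the right equals
$\Sigma(\omega_{j})X_{j}$ to within $\sqrt{2\epsilon}\,M$. In the
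second term we use
$|S(y)-S(\omega_{A})|\le|y-\omega_{A}|\Delta/\omega_{A}$ for $y\ge0$,
together with
$(\hat L-\omega_{A})\hat X\Psi_{0}=-2\omega_{A}\hat\sigma\Psi_{0}$.
Replacing $S(\hat L)$ by $S(\omega_{A})$ then costs at most
$\sqrt{2\epsilon}\,\Delta$. Since
$\hat X\hat\sigma_{z}=\hat\sigma-\hat\sigma^{\dag}$, what remains is
$S(\omega_{A})X_{j}\omega_{j}/\omega_{A}$. Dividing by $X_{j}$, we
find first that $\omega_{j}-\omega_{A}=O(\Lambda)$, and then that
\begin{equation}
\omega_{j}=\omega_{A}+S(\omega_{A})+\Sigma(\omega_{j})
+O(\sqrt{\epsilon}\,\Lambda).
\label{fullfreq}
\end{equation}

To bound the weights, let $v=g/(\omega_{j}-\omega)$ for
$\omega>\omega_{A}/2$ and $v=0$ otherwise. Then
$\|v\|^{2}=D_{j}-O(\epsilon)$. Set
$\hat b=\int d\omega\,v\,\hat a_{\omega}$ and
$\chi=(\hat X+\hat b^{\dag})\Psi_{0}$. Equation~(\ref{pull}) gives
$\langle\chi|\Psi_{j}\rangle=X_{j}(1+\|v\|^{2})$ and
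$\|\hat b\Psi_{0}\|\le\sqrt{\epsilon}\,\|v\|$. The latter implies
$\|\chi\|^{2}\le(1+\|v\|^{2})(1+\sqrt{\epsilon}+\epsilon)$. From
$|\langle\chi|\Psi_{j}\rangle|\le\|\chi\|$ we obtain
\begin{equation}
Z_{j}(1+D_{j})\le1+O(\sqrt{\epsilon}).
\label{fullweight}
\end{equation}
The shift $S(\omega_{A})$ in Eq.~(\ref{fullfreq}) cancels from
$\Omega$, so $\Omega\le\tilde\Omega+O(\sqrt{\epsilon}\,\Lambda)$.
Equations~(\ref{first}), (\ref{second}), and~(\ref{fullweight}) and
the continuity of $\kappa_{*}$ now give
\begin{equation}
\Omega\le\Lambda[1+O(\sqrt{\epsilon})],\quad
4Z_{1}Z_{2}\le\frac{4}{[1+\kappa_{*}(\Omega)]^{2}}+o(1),
\label{full}
\end{equation}
uniformly over the conductivities. Here $\kappa_{*}$ is continued as a
constant beyond $\Lambda$. For $\Omega/\Lambda\to0$ the second bound
follows directly from $Z_{1}+Z_{2}\le1$.

The line~(\ref{line}) also attains Eq.~(\ref{full}). Take
$0<s_{2}<s_{1}<1$, the endpoints being reached as a limit. Then
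$\omega_{1}$ and $\omega_{2}$ lie at a distance of order $\Lambda$
from the band of coupled modes, and $\|g\|=O(\Lambda)$. Split the
odd-parity states into those with one excitation and those with three
or more. On the former, $\hat H$ reduces to the rotating-wave
Hamiltonian. On the latter, $\hat H\ge2\omega_{A}$ for small
$\epsilon$, because the interaction is bounded below by minus a
quarter of the field energy minus $4\Delta$. The block connecting the
two has norm at most $\sqrt{2}\,\|g\|$. Eliminating the second sector
at energies below $3\omega_{A}/2$ thus perturbs the first by
$O(\|g\|^{2}/\omega_{A})=O(\epsilon\Lambda)$. The two isolated
eigenvalues persist, with shifts $O(\epsilon\Lambda)$ and changes
$O(\epsilon)$ in their eigenvectors. The same elimination in the even
sector gives $\Psi_{0}=|l\rangle|0\rangle+O(\epsilon)$, so the weights
are unchanged to leading order.

These limits are much stronger than the sum rule alone. For a narrow
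resonance at $\omega_{A}$, the sum rule permits the splitting
$2\|g\|\simeq(2\omega_{A}\Lambda)^{1/2}$, which is linear in $d$ and
exceeds $\Lambda$ by the factor $(2/\epsilon)^{1/2}$. Consider the
center of a (5,5) CN, with $R=0.339$~nm, $\hbar\omega_{A}=2.43$~eV,
and $d=ea_{0}$, where $a_{0}$ is the Bohr radius. The sum rule allows
$0.45$~eV, whereas $\hbar\Lambda=43$~meV. In any such CN the atom needs
at least $3.4$~fs to emit completely. The estimate
$\Gamma_{0}\approx\omega_{A}/137^{3}$ used in Ref.~\cite{Source}
corresponds instead to $d\approx25$~D and $\epsilon\approx1.6$. That
example is thus far from the regime $\epsilon\ll1$, although
Eqs.~(\ref{speed1}) and~(\ref{speed2}) still apply to it.

In absorption, the optimum~(\ref{axis}) appears as two sharp lines
separated by $\Lambda$. Each carries $43\%$ of the atomic line
strength, and the remainder lies in the band between them. If the
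field modes are given an amplitude damping rate $\gamma$, Duhamel's
formula shows that $C_{u}(t)$ changes by at most $\gamma t$. Many
periods therefore survive when $\gamma\ll\Lambda$. We do not claim
that a particular chirality supplies the optimal line.

Some of the model assumptions can be relaxed. Retardation multiplies
the evanescent part of Eq.~(\ref{G}) by $x/(x^{2}+k^{2}R^{2})^{1/2}<1$
under the integral, so that part still obeys Eq.~(\ref{ceiling}). The
radiative part has been omitted. On the axis, an azimuthal
conductivity has no effect. There, too, spatial dispersion of the form
$w\to w-p(x)$ with $p'\ge0$, as for a ballistic plasmon, replaces
$\lambda_{0}'$ by $\lambda_{0}'+p'$ in $\varrho$. This preserves
Eqs.~(\ref{ceiling}) and~(\ref{speed1}). The limits need not hold for
dispersion that flattens the plasmon band, or for a finite
CN~\cite{Nemilentsau}, whose geometric spectrum is discrete.

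All the derivations also apply to a normal dipole at height $R$ above
an unpatterned isotropic sheet. In that case $\lambda=x/2$ and
$\varrho=x^{3}e^{-2x}$, which gives
\[
\Gamma_{\max}=\frac{27\pi\nu}{4e^{3}},\qquad
\Lambda=\frac{\nu}{4},\qquad\kappa(1,0)=\sqrt{3/2}.
\]
The inverse-cube envelope of the plasmon peaks noted in
Ref.~\cite{Miller} is thereby turned into a sharp bound for all
passive sheets. The fastest undamped oscillation has amplitude $0.808$.

To conclude, we have shown that the geometry of a long CN limits the
speed of its energy exchange with an atom, whatever its local
conductivity. The limit is quadratic in the dipole moment and is not
raised by lowering the losses. Within it, a single exciton line with a
small enough longitudinal--transverse splitting sustains undamped
vacuum-field Rabi oscillations with the best possible frequency and
amplitude. For damped oscillations we have established the optimal
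scaling, while the optimal constant in Eq.~(\ref{speed2}) remains
open.

\end{document}
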